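\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{remarks}[thm]{Remarks}

\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sh}{\mathbf{Sh}}
\newcommand{\Mon}{\operatorname{Mon}}

\begin{document}

\title{Every étale groupoid is the monodromy groupoid\\ of a foliation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section*{Conventions and notation}
\addcontentsline{toc}{section}{Conventions and notation}

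A \emph{manifold} is smooth, second countable, Hausdorff, of constant dimension and without boundary. When the Hausdorff condition is dropped we speak of a \emph{premanifold}.

A \emph{Lie groupoid} $G$ has a manifold of objects $G_0$ and a premanifold of arrows $G_1$; its source and target maps $s,t$ are submersions with Hausdorff fibres. It is \emph{étale} if $s$ is a local diffeomorphism, and \emph{Hausdorff} if $G_1$ is. Throughout, $G$ denotes a Lie groupoid and $\X$ the stack of principal $G$-bundles on the site of manifolds. Two Lie groupoids are \emph{Morita equivalent} if their stacks are equivalent. Our references for these notions are \cite{MM} and \cite{BX}.

The monodromy groupoid of a foliation $(M,\F)$, whose arrows are the leafwise homotopy classes of leafwise paths, is denoted by $\Mon(M,\F)$. For $G$ étale, $\Sh(G)$ is the topos of $G$-equivariant sheaves on $G_0$, and $H^*(G;\A)$ is its cohomology with coefficients in an abelian sheaf $\A$.

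A space is $(-1)$-connected if it is non-empty, and a map is $k$-connected if its homotopy fibres are $(k-1)$-connected. Spaces of continuous maps $C(S,P)$ carry the compact-open topology.

\section{Introduction}

The aim of this work is to show that foliations suffice to present all étale stacks, and that Lie algebroids suffice to present all differentiable stacks.

Restricting the monodromy groupoid of a foliation to a complete transversal gives an étale groupoid, whose Morita class is one of the standard models for the space of leaves. The converse problem asks whether every étale groupoid is obtained in this way. It goes back to Grothendieck, who introduced étendues in \cite[Exposé IV]{SGA4} and suggested describing them by local equivalence relations, the topological counterpart of foliations. Kock and Moerdijk carried out this suggestion, first for locales \cite{KM92} and then for topological spaces \cite{KM96}: every étale topological groupoid arises from the monodromy of a local equivalence relation on some space.

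Their theorem does not produce a manifold, even if the groupoid is smooth. The same is true of the other general devices for covering a groupoid or a topos by a space with highly connected fibres, such as Haefliger's classifying space \cite{Haefliger}, the acyclic covers of Joyal and Moerdijk \cite{JM} and Noohi's classifying spaces of stacks \cite{Noohi}. In the smooth category, Crainic and Moerdijk \cite{CM} proved that a Lie groupoid is Morita equivalent to an étale one exactly when its isotropy groups are discrete, and that a source-connected groupoid of this kind lies between the monodromy and the holonomy groupoid of its foliation by orbits. This leaves undecided whether a given Morita class contains a monodromy groupoid. As far as we know, this smooth form of Grothendieck's problem has remained open. We shall solve it affirmatively, with the least possible dimension of the leaves.

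We stress that our manifolds are Hausdorff and second countable, but in general not compact. Realization on \emph{closed} manifolds is a different question, also due to Haefliger, and it is subject to obstructions \cite{Meigniez}.

\subsection{Atlases for stacks}

The problem becomes more tractable once it is phrased relatively to the stack. An atlas $M\to\X$ presents $\X$ by the groupoid $M\times_\X M\rightrightarrows M$, whose source fibres are the fibres of the atlas. When $G$ is étale, this is a monodromy groupoid precisely if those fibres are $1$-connected. So the task is to kill the homotopy groups of all the fibres of an atlas simultaneously. There are two difficulties:

\begin{enumerate}[(1)]
\item An atlas is not a fibration. A sphere in one fibre persists only in the nearby fibres, so the cells which kill it have to be attached over open sets of parameters, and infinitely many such families are needed.
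\item The result has to be Hausdorff, although $G_1$, and with it the fibre products over $\X$, need not be.
\end{enumerate}

We shall deal with both by gluing only along open subsets, and by using an auxiliary real coordinate to keep the unglued parts apart. This gives a calculus of fibrewise homotopy pushouts that never leaves the category of manifolds over $\X$. Within it we can carry out, over an arbitrary base stack, three classical constructions: framed handle attachment \cite{MilnorSurgery}, Milnor's join \cite{MilnorJoin} and the mapping telescope of a domination (cf.\ \cite{Mather}).

\subsection{The results at a glance}

Each of these three constructions yields one of our theorems.

\begin{enumerate}[(A)]
\item \emph{Every étale groupoid is Morita equivalent to the monodromy groupoid of a foliation with four-dimensional leaves, and four cann't be lowered} (Corollary \ref{cor:monodromy}). More generally, an étale stack has an atlas with $n$-connected fibres of dimension $2n+2$, for every $n$ (Theorem \ref{thm:etale}).
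\item \emph{Every Lie groupoid is Morita equivalent to one with $n$-connected source fibres, for every $n$} (Theorem \ref{thm:general}). In particular, every differentiable stack is presented by the source-simply connected integration of a Lie algebroid (Corollary \ref{cor:algebroid}).
\item \emph{An étale groupoid is Morita equivalent to the monodromy groupoid of a foliation with aspherical leaves if and only if it has finite cohomological dimension} (Theorem \ref{thm:aspherical}).
\end{enumerate}

For a groupoid with one object, (C) is Johnson's characterization \cite{Johnson} of the fundamental groups of aspherical manifolds, which rests on the theorem of Eilenberg and Ganea \cite{EG}. For a groupoid of germs, the case $n=0$ of (A) says that a countably generated pseudogroup is the holonomy pseudogroup of a foliation on an open manifold; this case is regarded as known, and we make no claim to it.

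\section{Preliminaries}

We collect here the language of manifolds over a stack, and a local product lemma for the étale case. The latter is a form of Reeb stability. We give its proof because we shall apply it in a non-Hausdorff setting.

\subsection{Manifolds over a stack}

A morphism $p:M\to\X$ from a manifold is a principal $G$-bundle $\pi:P\to M$ with moment map $\mu:P\to G_0$, where $P=M\times_\X G_0$. Locally $p$ is given by a smooth map $\varphi:O\to G_0$ on an open set $O\subseteq M$, and then
\begin{equation}\label{eq:local}
P|_O=\{(m,g)\in O\times G_1\mid \varphi(m)=t(g)\},\qquad \mu(m,g)=s(g).
\end{equation}
In particular $P$ is a premanifold.

\begin{defn}
An \emph{$\X$-manifold} is a manifold $M$ with a morphism $p:M\to\X$ which is a submersion, meaning that $\mu$ is one. Its \emph{fibre} at $x\in G_0$ is $M_x:=\mu^{-1}(x)$. It is an \emph{atlas} if all its fibres are non-empty. A \emph{morphism of $\X$-manifolds} is a smooth map together with a $2$-isomorphism making the triangle over $\X$ commute.
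\end{defn}

\begin{remarks}\label{rem:basic}
\begin{enumerate}[(i)]
\item Every fibre $M_x$ is a manifold. Indeed, $M$ is Hausdorff, and by \eqref{eq:local} the part of $M_x$ lying over $O$ is a subspace of $O\times s^{-1}(x)$.
\item A morphism $f:M\to N$ of $\X$-manifolds induces maps $f_x:M_x\to N_x$. If $E\to M$ is a submersion of manifolds then $E$ is an $\X$-manifold, with $E_x=E\times_M M_x$.
\item If $M$ is an $\X$-manifold and $N\to\X$ is any morphism from a manifold, then $N\times_\X M$ is a premanifold and its projection to $N$ is a submersion. If $N$ is also an $\X$-manifold, the fibre of $N\times_\X M$ at $x$ is $N_x\times M_x$.
\item The manifold $G_0$ is an atlas. Any atlas $M$ gives a Lie groupoid $M\times_\X M\rightrightarrows M$ which is Morita equivalent to $G$, and whose source fibres are the manifolds $M_x$. Every Lie groupoid Morita equivalent to $G$ arises in this way.
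\end{enumerate}
\end{remarks}

Suppose that $G$ is étale. Then $\pi$ is a local diffeomorphism, and the local submersions $\varphi$ define a foliation $\F_M$ of $M$. By \eqref{eq:local}, the map $\pi:M_x\to M$ is a covering of a union of leaves, these being given their leaf topology.

\begin{prop}\label{prop:dictionary}
Let $M$ be an atlas of $\X$ with $1$-connected fibres. Then $M\times_\X M$ is the source-simply connected integration of its Lie algebroid. If $G$ is étale, it is isomorphic to $\Mon(M,\F_M)$, and the fibres of $M$ are the universal covers of the leaves.
\end{prop}

\begin{proof}
The first claim follows from Remark \ref{rem:basic}(iv). In the étale case, the target map restricts on each source fibre to the covering $M_x\to M$ of a leaf, so the anchor identifies the algebroid with $T\F_M$. The groupoid $\Mon(M,\F_M)$ is also a source-simply connected integration of $T\F_M$, and such integrations are unique \cite[Chapter 6]{MM}.
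\end{proof}

\subsection{Local product structures}

\begin{lemma}\label{lem:product}
Let $G$ be étale, $M$ an $\X$-manifold and $K\subseteq M_x$ a compact set.
\begin{enumerate}[(i)]
\item There are open neighbourhoods $U\subseteq G_0$ of $x$ and $V\subseteq M_x$ of $K$, and a local diffeomorphism $e:U\times V\to P$, such that $\mu e(y,v)=y$ and $e(x,v)=v$.
\item Let $S$ be a compact metric space and $\sigma:S\to V$ a continuous map. On some neighbourhood of $\sigma$ in $C(S,P)$ there is a continuous assignment $\sigma'\mapsto\widetilde{\sigma'}\in C(S,U\times V)$ with $e\circ\widetilde{\sigma'}=\sigma'$ and $\widetilde\sigma=(x,\sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The normal bundle of the immersion $M_x\to M$ is trivialized by $d\mu$. A Riemannian metric on $M$ thus gives a normal exponential map $\varepsilon:\Omega\to M$, where $\Omega$ is a neighbourhood of $M_x\times 0$ in $M_x\times T_xG_0$. Shrinking $\Omega$, we may assume that $\varepsilon$ is a local diffeomorphism.

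The étale space $\varepsilon^*P\to\Omega$ has a tautological section over the closed subset $M_x\times0$. Since $\Omega$ is paracompact, this section extends to a neighbourhood \cite[II.3.3]{Godement}. So, after shrinking $\Omega$ again, $\varepsilon$ lifts to a local diffeomorphism $\tilde\varepsilon:\Omega\to P$ extending the inclusion of $M_x$.

The map $(\mu\tilde\varepsilon,\mathrm{pr}):\Omega\to G_0\times M_x$ has Hausdorff target, sends $(v,0)$ to $(x,v)$, and has invertible differential at these points. Hence it is a diffeomorphism from a neighbourhood of $K\times 0$ onto a neighbourhood of $\{x\}\times K$, which contains a product $U\times V$. We let $e$ be its inverse followed by $\tilde\varepsilon$.

(ii) Cover $S$ by finitely many compact sets $S_a$ such that $\{x\}\times\sigma(S_a)$ lies in an open set $Y_a\subseteq U\times V$ on which $e$ is injective. The conditions
\[
\sigma'(S_a\cap S_b)\subseteq e(Y_a\cap Y_b)\qquad\text{for all }a,b
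\]
define an open neighbourhood of $\sigma$. On it, the lifts $(e|_{Y_a})^{-1}\circ\sigma'|_{S_a}$ agree on overlaps and depend continuously on $\sigma'$.
\end{proof}

\section{Gluing manifolds over a stack}\label{sec:gluing}

This section is devoted to the construction of fibrewise homotopy pushouts, for an arbitrary Lie groupoid $G$. We first treat spans of open embeddings, where the dimension goes up only by one, and then reduce spans of submersions to that case.

\subsection{Gluing along open embeddings}

\begin{defn}\label{def:cylinder}
Let $j:A\to M$ and $j':A\to N$ be morphisms of $\X$-manifolds which are open embeddings. Consider the open subsets
\begin{align*}
C_M&:=\big(M\times(-\infty,0)\big)\cup\big(j(A)\times\R\big)\subseteq M\times\R,\\
C_N&:=\big(N\times(0,+\infty)\big)\cup\big(j'(A)\times\R\big)\subseteq N\times\R .
\end{align*}
The \emph{open cylinder} $C(j,j')$ is obtained by gluing $C_M$ and $C_N$ along their common open subset $A\times\R$.
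\end{defn}

\begin{prop}\label{prop:open}
The open cylinder $C=C(j,j')$ is an $\X$-manifold of dimension $\dim M+1$, and it receives a morphism from $M$. For every $x\in G_0$, the fibre $C_x$ has the homotopy type of the homotopy pushout of $M_x\leftarrow A_x\to N_x$.
\end{prop}

\begin{proof}
Being the union of two open manifolds, $C$ is a premanifold. The last coordinates of $C_M$ and $C_N$ glue to a continuous function $C\to\R$, which is negative on $C\setminus C_N$ and positive on $C\setminus C_M$. Two distinct points either lie together in one of the two open sets, or are separated by this function. So $C$ is Hausdorff.

The submersions $C_M\to M\to\X$ and $C_N\to N\to\X$ are isomorphic on $A\times\R$, by the $2$-isomorphisms belonging to $j$ and $j'$. As $\X$ is a stack, they glue to a submersion $C\to\X$. The morphism $M\to C$ is $m\mapsto(m,-1)$.

The fibre $C_x$ is the union of the open sets $(C_M)_x$ and $(C_N)_x$, which meet in $A_x\times\R$; so it is the homotopy pushout of these three spaces. Moving the last coordinate linearly to $-1$ shows that the projection $(C_M)_x\to M_x$ is a homotopy equivalence. The same holds for $(C_N)_x\to N_x$, using $+1$, and for $A_x\times\R\to A_x$. These projections form a map of spans, whence the claim.
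\end{proof}

\begin{remark}
No properness or local finiteness is required of $j$ and $j'$. This is what will allow us to attach infinitely many families of handles over open sets of parameters.
\end{remark}

\subsection{Gluing along submersions}

\begin{prop}\label{prop:submersions}
Let $f:A\to M$ and $g:A\to N$ be morphisms of $\X$-manifolds which are submersions. There is an $\X$-manifold $C$, receiving a morphism from $M$, such that every $C_x$ has the homotopy type of the homotopy pushout of $M_x\leftarrow A_x\to N_x$.
\end{prop}

\begin{proof}
We first reduce to parallelizable manifolds. Choose vector bundles $\nu_M$, $\nu_N$, $\xi$ over $M$, $N$, $A$ such that
\[
TM\oplus\nu_M,\qquad TN\oplus\nu_N,\qquad TA\oplus f^*\nu_M\oplus g^*\nu_N\oplus\xi
\]
are trivial. Replace $M$, $N$, $A$ by the total spaces of $\nu_M$, $\nu_N$ and $f^*\nu_M\oplus g^*\nu_N\oplus\xi$. We obtain a span of submersions between parallelizable $\X$-manifolds. It maps to the original span by homotopy equivalences on all fibres, and the old $M$ maps to the new one by the zero section.

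Now choose an embedding $\iota:A\to\R^k$, and let $\nu\subseteq A\times\R^k$ be the orthogonal complement of $d\iota(\ker df)$. Since $A$ and $M$ are parallelizable, $\ker df$ and $\nu$ are stably trivial. Increasing $k$, we may assume that $\nu\cong A\times\R^r$, with $r$ any sufficiently large integer. The map
\[
\nu\to M\times\R^k,\qquad (a,v)\mapsto(f(a),\iota(a)+v)
\]
restricts to an embedding of the zero section and has invertible differential along it. It therefore embeds an open neighbourhood of the zero section. Rescaling the fibres of $\nu$ into that neighbourhood, we get an open embedding $j:A\times\R^r\to M\times\R^k$ whose first component is $f\circ\mathrm{pr}_A$. In particular $j$ is a morphism of $\X$-manifolds.

In the same way $g$ gives an open embedding $j':A\times\R^r\to N\times\R^{k'}$, with the same $r$. The projections to $M$, $A$, $N$ form a map of spans and are homotopy equivalences on fibres. We conclude by applying Proposition \ref{prop:open} to $j$ and $j'$.
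\end{proof}

\section{Étale stacks and foliations}\label{sec:etale}

In this section $G$ is étale. We shall raise the connectivity of an atlas one degree at a time, at the cost of two dimensions per step. The first subsection shows that countably many embedded families account for all the spheres in all the fibres; the second attaches handles along them.

\subsection{Families of spheres}

We denote by $B$ the open unit ball of $\R^{n+1}$ and by $\overline B$ its closure. For $U\subseteq G_0$ open and $F$ a manifold, $U\times F$ is regarded as an $\X$-manifold through the projection to $U$. A morphism of $\X$-manifolds $j:U\times F\to M$ is then the same thing as a smooth map $\tilde\jmath:U\times F\to P$ with $\mu\tilde\jmath(y,z)=y$.

\begin{lemma}\label{lem:spheres}
Let $n\geq0$, and let $M$ be an $\X$-manifold with fibres of dimension $2n$ such that $T\F_M$ is stably trivial. Put $M':=M\times\R$. There are countably many contractible open sets $U_i\subseteq G_0$ and morphisms of $\X$-manifolds
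\[
j_i:U_i\times S^n\times B\to M'
\]
with the following properties:
\begin{enumerate}[(i)]
\item the $j_i$ are open embeddings with pairwise disjoint images;
\item for every $y\in G_0$, every continuous map $S^n\to M'_y$ is freely homotopic to $\tilde\jmath_i(y,-,0)$ for some $i$ with $y\in U_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\pi:P'\to M'$ for the principal bundle of $M'$. Let $Z\subseteq G_0\times C(S^n,P')$ be the subspace of the pairs $(x,\sigma)$ such that $\sigma$ takes values in $M'_x$. Since $P'$ is second countable and $S^n$ is compact metric, $Z$ is second countable.

Fix $(x,\sigma)\in Z$. We can deform $\sigma$ into $M_x\times(0,1)$. The leaves of $M\times(0,1)$ have dimension $2n+1$, so by Whitney's theorem the map $\pi\sigma$ is homotopic, within the leaves, to a smooth embedding. This homotopy lifts to the covering $M'_x$. The normal bundle of the embedded sphere in the leaves is stably trivial and has rank $n+1>n$, hence it is trivial. Lifting a tubular neighbourhood, we obtain an open embedding
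\[
\tau:S^n\times\R^{n+1}\to M_x\times(0,1)
\]
such that $\pi\tau$ is injective, together with a homotopy $H$ in $M'_x$ from $\sigma$ to $\tau(-,0)$.

Apply Lemma \ref{lem:product} to the compact set formed by $\tau(S^n\times\overline B)$ and the image of $H$, obtaining $e:U\times V\to P'$. The map
\[
(y,z)\mapsto\pi e(y,\tau(z))
\]
is a local diffeomorphism from $U\times\tau^{-1}(V)$ to the Hausdorff manifold $M'$, and it is injective on the compact set $\{x\}\times S^n\times\overline B$. So it is injective on a neighbourhood of that set. After shrinking $U$ to a small ball, it restricts to an open embedding
\[
j:U\times S^n\times B\to M\times(0,1),
\]
which is a morphism of $\X$-manifolds with $\tilde\jmath(y,z)=e(y,\tau(z))$.

Let $(y,\sigma')\in Z$ be close enough to $(x,\sigma)$. Then $y\in U$, and Lemma \ref{lem:product}(ii) gives $\sigma'=e(y,\sigma''(-))$, where $\sigma'':S^n\to V$ is so close to $\sigma$ as to be homotopic to it in $V$. As $H$ also takes values in $V$, the map $\sigma'$ is homotopic in $M'_y$ to $\tilde\jmath(y,-,0)$.

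Thus a single embedding $j$ satisfies (ii) for a whole neighbourhood of $(x,\sigma)$ in $Z$. Countably many of these neighbourhoods cover $Z$. We enumerate the corresponding embeddings by natural numbers, and translate the $i$-th one into $M\times(i,i+1)$. This ensures (i) and does not affect (ii).
\end{proof}

\subsection{The realization theorem}

\begin{thm}\label{thm:etale}
Let $G$ be an étale groupoid. For every $n\geq-1$ the stack $\X$ has an atlas $M$ whose fibres are $n$-connected manifolds of dimension $2n+2$, and such that $T\F_M$ is stably trivial.
\end{thm}

\begin{proof}
For $n=-1$ we take $G_0$. Let $n\geq0$, and let $M$ be an atlas as in the statement for $n-1$. With the notation of Lemma \ref{lem:spheres}, put
\[
A:=\coprod_iU_i\times S^n\times B,\qquad N:=\coprod_iU_i\times\R^{2n+1}.
\]
The $j_i$ assemble into an open embedding $j:A\to M'$. A tubular neighbourhood $S^n\times B\to\R^{2n+1}$ of the standard sphere gives an open embedding $j':A\to N$. By Proposition \ref{prop:open}, $C:=C(j,j')$ is an atlas with fibres of dimension $2n+2$.

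\emph{Connectivity.} Fix $y\in G_0$, and let $D:=\coprod_i(U_i)_y$. This is a discrete set, since $G$ is étale, and we have $A_y=D\times S^n\times B$ and $N_y=D\times\R^{2n+1}$. So, up to homotopy, $C_y$ is obtained from $M'_y$ by attaching one $(n+1)$-cell for each element of $D$.

If $y\in U_i$, the identity arrow of $y$ is an element of $(U_i)_y$, and the corresponding attaching map is $\tilde\jmath_i(y,-,0)$. By Lemma \ref{lem:spheres}(ii), every free homotopy class of maps $S^n\to M'_y$ therefore occurs among the attaching maps. Since $M'_y$ is $(n-1)$-connected, $C_y$ is $n$-connected.

\emph{Stable triviality.} On the two open sets of Definition \ref{def:cylinder}, the bundle $T\F_C$ is the pullback of $T\F_{M'}\oplus\R$ and of $T\F_N\oplus\R$ respectively. Fix stable trivializations of both. Since $U_i$ is contractible, their difference over $U_i\times S^n\times B\times\R$ is described by an element $\delta_i$ of the group $[S^n,O]$, where $O$ is the stable orthogonal group.

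We are free to precompose $j_i$ with a diffeomorphism $(y,z,v)\mapsto(y,z,\gamma(z)v)$, where $\gamma:S^n\to O(n+1)$ is smooth. This changes neither the image of $j_i$ nor the attaching maps above, and it changes $\delta_i$ by the class of $\gamma$. The inclusion $O(n+1)\to O$ is $n$-connected, so we can arrange that every $\delta_i$ is trivial. The transition function between the two stable trivializations is then homotopic to the identity, and $T\F_C$ is stably trivial.
\end{proof}

\begin{cor}\label{cor:monodromy}
Every étale groupoid $G$ is Morita equivalent to $\Mon(M,\F)$ for some foliation $\F$ with four-dimensional leaves on a manifold $M$. For each value of $\dim G_0$, there is a $G$ for which no smaller dimension of the leaves is possible.
\end{cor}

\begin{proof}
The first claim follows from Theorem \ref{thm:etale}, with $n=1$, and Proposition \ref{prop:dictionary}.

For the second, let $G$ be the groupoid of the trivial action of $\Z^4$ on $\R^q$. The isotropy groups of a monodromy groupoid are the fundamental groups of the leaves, and isotropy groups are Morita invariant. So every leaf has fundamental group $\Z^4$. This is not the fundamental group of any manifold of dimension at most three, compact or not \cite[Chapter 9]{Hempel}.
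\end{proof}

\begin{remarks}\label{rem:premanifold}
\begin{enumerate}[(i)]
\item Second countability, which is part of our conventions, cannot be omitted: it holds for the monodromy groupoid of any foliated manifold.
\item A premanifold $W$ is the stack of an étale groupoid, namely the \v Cech groupoid of a countable cover of $W$ by charts. By Theorem \ref{thm:etale}, for every $n$ there is a submersion from a manifold onto $W$ with $n$-connected fibres. We shall use this in the next section.
\end{enumerate}
\end{remarks}

\section{Differentiable stacks and Lie algebroids}

We now turn to an arbitrary Lie groupoid $G$. Following Milnor \cite{MilnorJoin}, one would like to raise the connectivity of an atlas $M$ by taking its fibrewise join with $G_0$. The fibre product $M\times_\X G_0$ which enters the join may fail to be Hausdorff, and the étale case provides a substitute for it.

We shall need the fact that a submersion of manifolds with $k$-connected fibres is a $(k+1)$-connected map. Indeed, submersions are Serre microfibrations, and the assertion holds for all of these by \cite[Proposition 2.6]{GRW}, which extends a lemma of Weiss.

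\begin{thm}\label{thm:general}
Let $G$ be a Lie groupoid and $n\geq-1$. Every atlas of $\X$ admits a morphism to an atlas with $n$-connected fibres. In particular, $G$ is Morita equivalent to a Lie groupoid with $n$-connected source fibres.
\end{thm}

\begin{proof}
It suffices to map an atlas $M$ with $n$-connected fibres to one with $(n+1)$-connected fibres. Consider the premanifold $W:=M\times_\X G_0$. By Remark \ref{rem:premanifold}(ii) there are a manifold $A$ and a submersion $A\to W$ with $(n+1)$-connected fibres. Composing with the two projections of $W$, we obtain a span of submersions $M\leftarrow A\to G_0$ between $\X$-manifolds. Let $C$ be the $\X$-manifold attached to this span by Proposition \ref{prop:submersions}. It receives a morphism from $M$.

Fix $x\in G_0$. The map
\[
A_x\to W_x=M_x\times(G_0)_x
\]
is a base change of $A\to W$. So it is a submersion of manifolds with $(n+1)$-connected fibres, and hence an $(n+2)$-connected map. It induces an $(n+2)$-connected map from the homotopy pushout of $M_x\leftarrow A_x\to(G_0)_x$ to that of $M_x\leftarrow W_x\to(G_0)_x$.

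The first pushout is $C_x$, and the second is the join $M_x*(G_0)_x$. The join of an $n$-connected space with a non-empty one is $(n+1)$-connected. Therefore $C_x$ is $(n+1)$-connected. The last claim follows from Remark \ref{rem:basic}(iv).
\end{proof}

\begin{cor}\label{cor:algebroid}
Every Lie groupoid is Morita equivalent to the source-simply connected integration of an integrable Lie algebroid over a manifold.
\end{cor}

\begin{proof}
Combine Theorem \ref{thm:general}, for $n=1$, with Proposition \ref{prop:dictionary}.
\end{proof}

\begin{remark}
For Hausdorff groupoids, Crainic \cite{Crainic} proved that differentiable cohomology is Morita invariant, and that it agrees with algebroid cohomology in degrees at most $n$ when the source fibres are $n$-connected. Being Hausdorff is a Morita invariant property. Theorem \ref{thm:general} thus shows that the differentiable cohomology of any Hausdorff Lie groupoid is, in any prescribed finite range of degrees, the cohomology of a Lie algebroid presenting the same stack.
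\end{remark}

\section{Foliations with aspherical leaves}

In this final section $G$ is again étale. The dimension of the atlases of Theorem \ref{thm:etale} grows with $n$, and it is natural to ask when a single atlas can serve for all $n$. We shall see that the answer depends only on the cohomology of the topos $\Sh(G)$.

\begin{defn}
The \emph{cohomological dimension} of $G$ is the least $c\leq\infty$ such that $H^k(G;\A)=0$ for all $k>c$ and all abelian sheaves $\A$ in $\Sh(G)$.
\end{defn}

For a submersion of premanifolds $\alpha:W\to N$, we call \emph{box} an open set $Q\subseteq W$ which is diffeomorphic over $N$ to $\alpha(Q)\times\R^d$. Boxes form a basis of $W$.

\subsection{Cohomology along an atlas with contractible fibres}

The following lemma is a Vietoris-type statement of a familiar kind (cf.\ \cite{Haefliger}). We include a proof which applies to non-Hausdorff groupoids.

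\begin{lemma}\label{lem:vietoris}
If $p:M\to\X$ is an atlas with contractible fibres, then $H^*(G;\A)\cong H^*(M;p^*\A)$ for every abelian sheaf $\A$. In particular, $G$ has cohomological dimension at most $\dim M$.
\end{lemma}

\begin{proof}
It suffices to prove that $\A\to Rp_*p^*\A$ is an isomorphism. This may be checked on the étale cover $G_0\to\X$, where it becomes the map $\A\to R\mu_*\mu^*\A$. So we have to show that $R\Gamma(U;\A)\to R\Gamma(\mu^{-1}(U);\mu^*\A)$ is an isomorphism for every open set $U\subseteq G_0$.

Choose a hypercover $Q_\bullet$ of $\mu^{-1}(U)$ whose terms are disjoint unions of boxes for $\mu$. Replacing each box $Q$ by $\mu(Q)$ gives a simplicial étale space $U_\bullet$ over $U$. By homotopy invariance, $R\Gamma(Q;\mu^*\A)\cong R\Gamma(\mu(Q);\A)$ for each box. Descent along $Q_\bullet$ then gives
\[
R\Gamma(\mu^{-1}(U);\mu^*\A)\cong R\operatorname{Hom}(\Z[U_\bullet],\A|_U).
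\]
The stalk of $U_\bullet$ at $x$ is the simplicial set of those boxes which meet $M_x$. Their intersections with $M_x$ form a hypercover of $M_x$ by contractible open sets, so this simplicial set has the homotopy type of $M_x$ \cite{DI} and is contractible. Hence $\Z[U_\bullet]\to\Z$ is a quasi-isomorphism, as required.

The last claim holds because sheaf cohomology on a manifold vanishes above its dimension.
\end{proof}

\subsection{Sections from finite cohomological dimension}

We shall regard a simplicial object of a topos as an object of the associated hypercomplete $\infty$-topos. We use the following three results of \cite{HTT}.

\begin{enumerate}[(a)]
\item Let $k\geq2$. An object which is $(k-1)$-connected and $k$-truncated determines an abelian sheaf $\A$ and a class in $H^{k+1}(\A)$, and it has a global section if this class vanishes (Section 7.2.2).
\item If $N$ is a manifold of dimension $m$, every $(m-1)$-connected sheaf of spaces on $N$ has a global section, and all sheaves of spaces on $N$ are hypercomplete (Sections 7.2.1 and 7.2.3).
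\item Let $N$ be a manifold and $W\to N$ a continuous map. The simplicial presheaf whose $k$-simplices over an open set $O\subseteq N$ are the continuous maps $O\times\Delta^k\to W$ over $N$ is a sheaf of spaces (Section 7.1.3).
\end{enumerate}

\begin{lemma}\label{lem:smoothing}
Let $W\to N$ be a submersion from a premanifold to a manifold. If it has a continuous section, then it has a smooth one.
\end{lemma}

\begin{proof}
Let $\sigma$ be a continuous section. Choose a countable, locally finite family of compact sets $K_i\subseteq N$ such that $\sigma(K_i)$ lies in a box $Q_i$. Choose also smooth functions $\lambda_i:N\to[0,1]$, supported in the interior of $K_i$, in such a way that the interiors of the sets $\{\lambda_i=1\}$ cover $N$.

We modify $\sigma$ successively. At step $i$, let $u:K_i\to\R^d$ be the coordinate of the current section in $Q_i$. Replace it by $(1-\lambda_i)u+\lambda_iu'$, where $u'$ is smooth and so close to $u$ that each $K_l$ is still mapped into $Q_l$. This is possible because only finitely many $K_l$ meet $K_i$. The new section is smooth wherever the previous one was, and also in the interior of $\{\lambda_i=1\}$. The process is locally finite and yields a smooth section.
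\end{proof}

\begin{prop}\label{prop:versal}
Suppose that $G$ has cohomological dimension at most $n$, with $n\geq1$, and let $M$ be an atlas with $n$-connected fibres. Then every morphism $r:N\to\X$ from a manifold factors through $M$, up to a $2$-isomorphism.
\end{prop}

\begin{proof}
Let $\Ss$ be the simplicial sheaf on $G_0$ whose $k$-simplices over $U$ are the continuous maps $U\times\Delta^k\to P$ over $G_0$. The action of $G$ on $P$ makes it a simplicial object of $\Sh(G)$.

\emph{The stalks of $\Ss$ are $n$-connected.} They are Kan complexes, and they are non-empty because $\mu$ is a surjective submersion. Let $0\leq k\leq n$, and let $\theta:U\times\partial\Delta^{k+1}\to P$ be a map over $G_0$, defined near $x$. The sphere $\theta(x,-)$ bounds a disc in $M_x$. Apply Lemma \ref{lem:product} to the image of this disc. After shrinking $U$ to a small ball, we have
\[
\theta(y,z)=e(y,\theta'(y,z))
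\]
for a continuous map $\theta':U\times\partial\Delta^{k+1}\to V$ with $\theta'(x,-)=\theta(x,-)$. Since $U$ is contractible and the disc lies in $V$, the map $\theta'$ is null-homotopic, so it extends to $U\times\Delta^{k+1}$. Composing with $e$ extends $\theta$.

\emph{Every truncation $\tau_{\leq k}\Ss$ has a global section.} For $k\leq n$ this truncation is terminal. For $k>n$, the fibre of $\tau_{\leq k}\Ss\to\tau_{\leq k-1}\Ss$ over a global section is $(k-1)$-connected and $k$-truncated. It has a global section by (a), since $H^{k+1}(G;-)=0$.

\emph{Pulling back to $N$.} The morphism $r$ induces a geometric morphism $\Sh(N)\to\Sh(G)$, whose inverse image commutes with truncations. So $\tau_{\leq m}r^*\Ss$ has a global section, where $m=\dim N$. The fibre of $r^*\Ss$ over this section is $m$-connected, hence $r^*\Ss$ has a global section by (b).

Let $\Ss_N$ be the sheaf of spaces attached by (c) to $N\times_\X M\to N$. Precomposition with local lifts of $r$ to $G_0$ defines a map $r^*\Ss\to\Ss_N$. Thus $\Ss_N$ has a global section, and (b) and (c) imply that $N\times_\X M\to N$ has a continuous section. By Lemma \ref{lem:smoothing} it has a smooth section, which is the required factorization.
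\end{proof}

\subsection{The characterization}

\begin{thm}\label{thm:aspherical}
For an étale groupoid $G$, the following conditions are equivalent:
\begin{enumerate}[(i)]
\item $G$ has finite cohomological dimension;
\item there is an atlas $M\to\X$ through which every morphism from a manifold to $\X$ factors, up to a $2$-isomorphism;
\item $\X$ has an atlas with contractible fibres;
\item $G$ is Morita equivalent to the monodromy groupoid of a foliation whose leaves are all aspherical.
\end{enumerate}
\end{thm}

\begin{proof}
(iii) $\Leftrightarrow$ (iv). This follows from Proposition \ref{prop:dictionary} and Remark \ref{rem:basic}(iv), since the source fibres of a monodromy groupoid are the universal covers of the leaves.

(iii) $\Rightarrow$ (i) is Lemma \ref{lem:vietoris}.

(i) $\Rightarrow$ (ii) follows from Theorem \ref{thm:etale} and Proposition \ref{prop:versal}.

(ii) $\Rightarrow$ (iii). Let $M$ be as in (ii), with fibres of dimension $d$. By Theorem \ref{thm:general} there is a morphism $M\to M'$ to an atlas with $d$-connected fibres, and by (ii) there is a morphism $M'\to M$. Let $h:M\to M$ be their composite. Each $h_x$ factors through a map from a $d$-manifold to a $d$-connected space, so it is null-homotopic.

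We next replace $h$ by a span of submersions. Choose a Riemannian metric on $M$, and let $\exp$ be the exponential map of the leaves. The map $h$ is transverse to $\F_M$, being a morphism of $\X$-manifolds. Hence, on a sufficiently small open disc bundle $E\subseteq h^*T\F_M$, the maps
\[
a(m,v):=m,\qquad b(m,v):=\exp_{h(m)}(v)
\]
are both defined and are both submersions to $M$.

We regard $E$ as an $\X$-manifold through $a$. The morphism $h$ is a section of the first projection $M\times_\X M\to M$, whose fibres are coverings of leaves. Lifting the geodesics $t\mapsto\exp_{h(m)}(tv)$ to these fibres, starting from that section, we obtain a smooth lift $E\to M\times_\X M$ of $(a,b)$. This makes $b$ a morphism of $\X$-manifolds. On fibres, $a_x$ is a homotopy equivalence and $b_x$ is homotopic to $h_xa_x$.

Take copies $M^{(i)}$ of $M$ and $E^{(i)}$ of $E$, for $i\geq0$, with maps $a:E^{(i)}\to M^{(i)}$ and $b:E^{(i)}\to M^{(i+1)}$. They form a span of submersions of $\X$-manifolds
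\[
\coprod_{i\text{ even}}M^{(i)}\longleftarrow\coprod_{i\geq0}E^{(i)}\longrightarrow\coprod_{i\text{ odd}}M^{(i)} .
\]
Let $C$ be the atlas attached to it by Proposition \ref{prop:submersions}. The fibre $C_x$ has the homotopy type of the mapping telescope of
\[
M_x\xrightarrow{h_x}M_x\xrightarrow{h_x}M_x\to\cdots .
\]
Since $h_x$ is null-homotopic, $C_x$ is weakly contractible. Being a manifold, it is contractible.
\end{proof}

Applying the theorem to the \v Cech groupoid of Remark \ref{rem:premanifold}(ii), we obtain a description of the premanifolds which are leaf spaces of simple foliations with contractible leaves.

\begin{cor}
A premanifold $W$ is the target of a surjective submersion from a manifold with contractible fibres if and only if there is an integer $c$ such that $H^k(W;\A)=0$ for all $k>c$ and all abelian sheaves $\A$ on $W$.\qed
\end{cor}

\end{document}
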